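\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\tm}{\tau_{mod}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\artanh}{artanh}

\title{The optimal scale in the local-to-global principle\\ for Morse quasigeodesics}
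\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapovich, Leeb and Porti proved a local-to-global principle for Morse quasigeodesics in symmetric spaces, and Riestenberg made it effective. We prove a version with a closed formula for the scale, in which the local Morse condition is replaced by a local lower bound for root gaps. For a unit speed path of matrices whose first singular value gap is at least $ar-b$ on windows of length $r\le L$, a scale $L$ of order $(b+\log(1/a)+2)/a^2$ suffices. Among dimension-free bounds this is optimal up to a universal factor for all $b\ge1$, and we find the exact leading constant. The method also gives the higher rank Morse Lemma with a constant of optimal order. As an application, a representation is Anosov as soon as its root gaps exceed $2\log|\gamma|$ by an amount tending to infinity.
\end{abstract}

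\section{Introduction}

Anosov representations \cite{Lab06,GW12} are the higher rank counterpart of convex cocompact actions. Although the Anosov property concerns every element of an infinite group, it can be certified on a finite ball in the Cayley graph. The reason is the local-to-global principle of Kapovich, Leeb and Porti \cite{KLP25}: a sequence in a symmetric space $\X$ which is a Morse quasigeodesic on all windows of a sufficiently large length $L$ is a Morse quasigeodesic. This paper is about how large $L$ has to be.

Riestenberg \cite{Rie21} gave the first effective version. There $L$ is obtained by solving a system of inequalities in auxiliary parameters, and the global Morse constant grows linearly with $L$. For projective Anosov subgroups he later found a much more practical test, based on angles \cite{Rie24}. One would like to assume only a local bound on singular values. Qualitatively this is possible \cite[Theorem 6.8]{DFWZ}, by way of the higher rank Morse Lemma \cite{KLP18,BPS19}. The problem of quantifying that lemma is raised in the introduction of \cite{Rie21}.

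Fix a model simplex $\tm$. Let $d_\tau(x,y)$ be the least value, on the vector-valued distance from $x$ to $y$, of the simple roots which do not vanish on $\tm$. The constants $\kappa,\zeta_0,C_0$ below depend only on $\X$ and $\tm$, and are defined in Section \ref{sec:background}. Our main result has no Morse hypothesis.

\begin{thm}\label{thm:main}
Let $0<a\le M$ and $b\ge 0$, and put $B_M=b+2M+\log(M/a)+2$. Let $(x_n)$ be a sequence in $\X$ with $\kappa\, d(x_n,x_{n+1})\le M$ and
$$d_\tau(x_n,x_m)\ge a(m-n)-b\qquad\text{for }0\le m-n\le L,\qquad\text{where } L\ge 1+\frac{(M+3a)B_M}{a^2}.$$
Then $d_\tau(x_n,x_m)\ge a'(m-n)-3MB_M/a$ for all $n\le m$, where
$$a'=a-\frac{b+2M+MB_M/a+1+\log(M(L-1)+2)}{L-1}>0 .$$
For every $\alpha\in(0,\zeta_0)$ with $\alpha\le\kappa a'/M$, the sequence is an $(\alpha,\tm,D')$-Morse quasigeodesic with $D'=\frac{10\,C_0MB_M}{a(\zeta_0-\alpha)}$.
\end{thm}

Under the hypotheses of \cite[Theorem 1.1]{Rie21} we obtain the following.

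\begin{thm}\label{thm:morse-ltg}
Let $0<\alpha_{new}<\alpha_0$. Every $L$-local $(\alpha_0,\tm,D)$-Morse $(c_1,c_2,c_3,c_4)$-quasigeodesic is an $(\alpha_{new},\tm,D')$-Morse quasigeodesic, where
$$L=2\left\lceil c_1\Big(c_2+\frac{10\kappa D+3}{\alpha_0-\alpha_{new}}\Big)\right\rceil,\qquad D'=\frac{C_0(17\kappa D+6)}{\zeta_0-\alpha_{new}} .$$
\end{thm}

Here $D'$ is independent of $L$ and of the $c_i$, while in \cite{Rie21} it is at least $c_3L/3$. For $\alpha_{new}=\alpha_0/2$ the scale grows like $1/\alpha_0$, which is the correct order (Remark \ref{rem:wall}); the conditions in \cite{Rie21} force order at least $1/\alpha_0^2$. We also quantify the Morse Lemma, with no loss of regularity.

\begin{thm}\label{thm:morse-lemma}
Let $0<\alpha_0<\zeta_0$ and $b_0\ge0$. Let $(x_n)$ be a $(c_1,c_2,c_3,c_4)$-quasigeodesic with $d_\tau(x_n,x_m)\ge\alpha_0d(x_n,x_m)-b_0$ for all $n\le m$. Put $a=\alpha_0/c_1$, $b=b_0+\alpha_0c_2$ and $M=\max\{a,\kappa(c_3+c_4)\}$. Then $(x_n)$ is $(\alpha_0,\tm,D)$-Morse with $D=\frac{2C_0MB_M}{a(\zeta_0-\alpha_0)}$.
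\end{thm}

Theorems \ref{thm:main} and \ref{thm:morse-lemma} come from a dimension-free statement about matrices. Let $g$ be a piecewise $C^1$ path in $\GL(d,\R)$, $d\ge2$. Its \emph{speed} is the difference between the largest and smallest eigenvalues of the symmetric part of $g'g^{-1}$. Let $\sigma_1(s,t)\ge\sigma_2(s,t)\ge\cdots$ be the singular values of $g(t)g(s)^{-1}$. For $r\le s\le t$ define the \emph{gap} and the \emph{defect}
$$\gap(s,t)=\log\frac{\sigma_1(s,t)}{\sigma_2(s,t)},\qquad \df(r,s,t)=\log\frac{\sigma_1(r,s)\,\sigma_1(s,t)}{\sigma_1(r,t)}\ge0 .$$
The defect is a Gromov product, and it controls the distance to a diamond (Proposition \ref{prop:diamond}).

\begin{thm}\label{thm:paths}
Let $0<a\le1$, $b\ge0$ and $B=b+\log(1/a)+2$. Suppose that a path of speed at most $1$ satisfies
\begin{equation}\label{eq:hyp}
\gap(s,t)\ge a(t-s)-b\qquad\text{for }0\le t-s\le L .
\end{equation}
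\begin{enumerate}
\item If $t-r\le L$ then $\df(r,s,t)\le B/a$. Here $L=\infty$ is allowed.
\item If $(1+3a)B/a^2\le L<\infty$, then $\lambda=a-\big(b+B/a+1+\log(L+2)\big)/L$ is positive, and for all $r\le s\le t$
$$\gap(s,t)\ge\lambda(t-s)-3B/a,\qquad\df(r,s,t)\le 8B/a .$$
\end{enumerate}
\end{thm}

Both parts are optimal. Consider paths of speed at most $1$ in all dimensions. Let $L^*(a,b)$ be the supremum of those $L$ for which some path on $[0,\infty)$ satisfies \eqref{eq:hyp} and $\gap(0,t)=o(t)$. Let $\delta^*(a,b)$ be the supremum of the defects of paths satisfying \eqref{eq:hyp} with $L=\infty$.

\begin{thm}\label{thm:optimal}
\begin{enumerate}
\item There is a universal $c>0$ such that for all $0<a\le1$ and $b\ge1$,
$$cB/a^2\le L^*(a,b)\le 4B/a^2,\qquad cB/a\le\delta^*(a,b)\le B/a .$$
\item If $a\to0$ and $b/\log(1/a)\to\infty$, then $L^*(a,b)\sim b/a^2$ and $\delta^*(a,b)\sim b/a$.
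\item If $a\le1/4$ and $b\ge3$, paths in $\GL(4,\R)$ already give $L^*(a,b)\ge(b-2)/(16a^2)$.
\end{enumerate}
\end{thm}

The method does not need the gap to grow linearly, and this leads to a new characterization of Anosov representations. Let $G$ be the identity component of the isometry group of $\X$, and let $p\in\X$.

\begin{thm}\label{thm:anosov}
Let $\Gamma$ be finitely generated and let $\rho\colon\Gamma\to G$ be a representation. Then $\Gamma$ is word hyperbolic and $\rho$ is $\tm$-Anosov if and only if
$$d_\tau(p,\rho(\gamma)p)-2\log|\gamma|\longrightarrow+\infty\qquad\text{as }|\gamma|\to\infty .$$
\end{thm}

A unipotent cyclic subgroup of $\SL(2,\R)$ shows that a lower bound $2\log|\gamma|-C$ is not enough. For hyperbolic $\Gamma$ that weaker bound yields continuous boundary maps \cite[Theorem 1.1]{GGKW17}. The characterizations in \cite{KLP18,BPS19} require linear growth, and \cite[Corollary 1.2]{Tso20} allows logarithmic growth at the price of a further condition on Gromov products.

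We outline the proof. The top singular direction of $g(t)g(s)^{-1}$ turns with speed at most $1/(2\sinh\gap(s,t))$ as $s$ varies. Integrating this bound twice controls the defect. To pass from local to global we follow one vector along the path. A continuity argument shows that it stays near the top singular direction of the last window, and a maximum principle shows that it attracts other directions exponentially fast.

Some ingredients have a history. Estimates for the motion of singular directions are standard; see \cite{BG09,BPS19,Rie24}. Bochi and Gourmelon \cite{BG09} proved by ergodic theory that a linear gap at all scales gives a dominated splitting. The closest predecessor of Theorem \ref{thm:paths}(1) is the explicit bound of Quas, Thieullen and Zarrabi \cite{QTZ} for the angle of that splitting, which also assumes a gap at all scales. The proof of Theorem \ref{thm:morse-ltg} is a form of the avalanche principle \cite{GS01,DK}, whose geometric meaning in negative curvature is explained in \cite{OR}. For Gromov hyperbolic spaces the optimal order of the Morse constant is due to Gou\"ezel and Shchur \cite{GSh19}.

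We do not determine the optimal constants for each individual $\X$. In particular, the examples which require the term $\log(1/a)$ have dimension tending to infinity, and we do not know whether this term can be dropped in a fixed higher rank space. It affects the order of the bounds only when $b$ is small compared to $\log(1/a)$.

Sections \ref{sec:notation} and \ref{sec:background} fix notation and translate between $\X$ and matrices. Section \ref{sec:estimates} contains the estimates, and Section \ref{sec:ltg} proves Theorems \ref{thm:main}--\ref{thm:paths}. Theorem \ref{thm:optimal} is proved in Section \ref{sec:optimal}, and Theorem \ref{thm:anosov} in Section \ref{sec:applications}.

\section{Notation}\label{sec:notation}

Our conventions for symmetric spaces follow \cite{Rie21}, except that $\tm$ need not be invariant under the opposition involution.
\begin{enumerate}
\item $\X=G/K$ is a symmetric space of noncompact type with the metric induced by the Killing form, and $K$ is the stabilizer of $p$. We write $\vartheta$ for the Cartan involution at $p$, $\mfp$ for its $(-1)$-eigenspace, and $\mfa^+\subset\mfa\subset\mfp$ for a closed Weyl chamber in a maximal abelian subspace. The vector-valued distance is $\vec d\colon\X\times\X\to\mfa^+$.
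\item $\tau$ is the face of $\mfa^+$ of type $\tm$, and $\hat\tau$ is its opposite at $p$. The roots vanishing on $\tau$ form $\Lambda_\tau$, and the remaining positive roots form $\Lambda_\tau^+$. Thus $d_\tau(x,y)=\min_{\beta\in\Lambda_\tau^+}\beta(\vec d(x,y))$.
\item $\mfl=\mfg_0\oplus\bigoplus_{\beta\in\Lambda_\tau}\mfg_\beta$ and $\mfn^\pm=\bigoplus_{\beta\in\Lambda_\tau^+}\mfg_{\pm\beta}$. The connected subgroup with Lie algebra $\mfl$ is $G_\mfl$, and $K_\mfl=K\cap G_\mfl$. The parallel set of $\hat\tau,\tau$ is $P=G_\mfl\, p=\exp(\mfl\cap\mfp)p$.
\item The Weyl cone $V(p,\st(\tau),\alpha)$ consists of the points $ke^Wp$ with $k\in K_\mfl$, $W\in\mfa$ and $\beta(W)\ge\alpha|W|$ for all $\beta\in\Lambda_\tau^+$. Other cones are obtained by translation, and likewise for $\hat\tau$. For distinct $x,z\in P$ with $z\in V(x,\st(\tau),\alpha)$, the diamond $\diamondsuit_\alpha(x,z)$ is $V(x,\st(\tau),\alpha)\cap V(z,\st(\hat\tau),\alpha)$. A general diamond is a $G$-translate of one of these.
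\item Sequences are indexed by intervals of $\mathbb Z$. A $(c_1,c_2,c_3,c_4)$-quasigeodesic satisfies $(m-n)/c_1-c_2\le d(x_n,x_m)\le c_3(m-n)+c_4$ for $n\le m$. It is $(\alpha,\tm,D)$-Morse if for all $n\le m$ some $\diamondsuit_\alpha(x,z)$ has $d(x,x_n),d(z,x_m)\le D$ and passes within $D$ of each $x_i$ with $n\le i\le m$. A property holds \emph{$L$-locally} if it holds on all index intervals of length at most $L$.
\item For a path or sequence $g$ of invertible matrices, $A(s,t)=g(t)g(s)^{-1}$ and $f(s,t)=\log\sigma_1(s,t)$. If $\gap(s,t)>0$, then $u(s,t)$ and $w(s,t)$ are the top eigenlines of $AA^T$ and $A^TA$, where $A=A(s,t)$. For lines, $\dist$ is the sine of the angle; this is a metric on projective space.
\end{enumerate}

\section{Background on symmetric spaces}\label{sec:background}

We use a standard linearization, cf.\ \cite{GW12,GGKW17}. Fix a Euclidean representation $V$ of $G$, or of a finite cover, with the following properties.
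\begin{itemize}
\item $K$ acts orthogonally and $\mfp$ acts by symmetric operators.
\item There is a unit vector $v_\chi$, of $\mfa$-weight $\chi$, whose line is preserved by $\mfl\oplus\mfn^+$ and which generates $V$ under $\mfn^-$.
\item $\langle\chi,\beta\rangle>0$ for all $\beta\in\Lambda_\tau^+$.
\end{itemize}
For example, the subrepresentation of $\bigwedge^{\dim\mfn^+}\mfg$ generated by the line $\bigwedge^{\dim \mfn^+}\mfn^+$ has these properties, with $\chi=\sum_{\beta\in\Lambda_\tau^+}(\dim\mfg_\beta)\beta$. We identify elements of $G$ and $\mfg$ with the operators they induce. For $W\in\mfl\cap\mfp$ we define $\chi(W)$ by $Wv_\chi=\chi(W)v_\chi$.

The weight $\chi$ is simple, and every other weight is $\chi$ minus a nonempty sum of elements of $\Lambda_\tau^+$. If $\beta\in\Lambda_\tau^+$ and $U\in\mfg_\beta$, then $Uv_\chi=0$ and $U^T=-\vartheta U$. Moreover $[U,-\vartheta U]$ is $|U|^2$ times the vector in $\mfa$ dual to $\beta$. Hence
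\begin{equation}\label{eq:lowering}
|(\vartheta U)v_\chi|^2=\langle[U,-\vartheta U]v_\chi,v_\chi\rangle=\langle\chi,\beta\rangle|U|^2 .
\end{equation}
In particular $\chi-\beta$ is a weight. Let $\kappa$ be the diameter of the set of weights, and put
$$\nu=\min_{\beta\in\Lambda_\tau^+}\langle\chi,\beta\rangle,\qquad C_0=2+\frac{3\kappa}{\sqrt\nu},\qquad\zeta_0=\max_{|Z|=1}\ \min_{\beta\in\Lambda_\tau^+}\beta(Z).$$
Averaging over the Weyl group of $\Lambda_\tau$ shows that the maximum over $Z\in\mfa$ is attained at a vector annihilated by $\Lambda_\tau$. We fix such a $Z$; it is central in $\mfl$. Diamonds $\diamondsuit_\alpha$ exist only for $\alpha\le\zeta_0$, and $\zeta_0\le\kappa$.

\begin{exmp}
For $\SL(d,\R)$ and the simplex corresponding to lines, take $V=\R^d$. Then $\kappa=1/\sqrt d$, $\nu=\kappa^2/2$, $C_0<7$ and $\zeta_0\ge\kappa/\sqrt2$.
\end{exmp}

Put $f(hp,h'p)=\log\|h^{-1}h'\|$ and $\df(x,y,z)=f(x,y)+f(y,z)-f(x,z)$.

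\begin{lem}\label{lem:dictionary}
\begin{enumerate}
\item $d_\tau(hp,h'p)=\log\frac{\sigma_1}{\sigma_2}(h^{-1}h')$.
\item The functions $d_\tau$ and $\df$ are $\kappa$-Lipschitz in each variable. In particular $d_\tau\le\kappa d$.
\item An $(\alpha_0,\tm,D)$-Morse sequence satisfies $\df(x_n,x_i,x_m)\le3\kappa D$ and $d_\tau(x_n,x_m)\ge\alpha_0d(x_n,x_m)-4\kappa D$ for $n\le i\le m$.
\end{enumerate}
\end{lem}

\begin{proof}
The logarithms of the singular values of $h^{-1}h'$ are the values of the weights on $\vec d(hp,h'p)$. This gives (1). Moving a point a distance $t$ multiplies the relevant matrices by $e^{\pm Y}$, where the eigenvalues of $Y$ lie in an interval of length $\kappa t$. This gives (2).

If $y\in\diamondsuit_{\alpha_0}(x,z)$, we may arrange that $x=p$, $y=e^Wp$ and $z=e^We^{W'}p$, with $W,W'\in\mfl\cap\mfp$ both having $v_\chi$ as a top eigenvector. Then $\df(x,y,z)=0$. Also $d_\tau(x,z)\ge\alpha_0d(x,z)$. Now (3) follows from (2) and $\alpha_0\le\kappa$.
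\end{proof}

If $x_t=h(t)p$, we set $g(t)=h(t)^T$. Then $A(s,t)=(h(s)^{-1}h(t))^T$, so $\gap(s,t)=d_\tau(x_s,x_t)$ and the two notions of defect agree.

\section{Estimates}\label{sec:estimates}

\subsection{Motion of singular directions}

Let $g$ be a path of speed at most $1$, and let $Y(t)$ be the symmetric part of $g'(t)g(t)^{-1}$. For unit vectors $e,e'$ we have
\begin{equation}\label{eq:Y}
|Ye-\langle Ye,e\rangle e|\le\tfrac12,\qquad|\langle Ye,e\rangle-\langle Ye',e'\rangle|\le\dist(e,e').
\end{equation}
For the first inequality, subtract a scalar from $Y$ so that $\|Y\|\le\frac12$. For the second, note that the nonzero eigenvalues of $ee^T-e'e'^T$ are $\pm\dist(e,e')$.

\begin{lem}\label{lem:motion}
For each $s$ and almost every $t$, $\partial_tf(s,t)=\langle Y(t)e,e\rangle$ for any top unit eigenvector $e$ of $A(s,t)A(s,t)^T$. Where $\gap(s,t)>0$,
$$|\partial_su(s,t)|\le\frac1{2\sinh\gap(s,t)},\qquad|\partial_tw(s,t)|\le\frac1{2\sinh\gap(s,t)} .$$
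\end{lem}

\begin{proof}
Write $A=A(s,t)$ and choose orthonormal bases with $Aw_j=\sigma_ju_j$. The Lipschitz function $f(s,\cdot)$ dominates $\log|A(s,\cdot)w_1|$, with equality at $t$. So their derivatives at $t$ agree when they exist, which is the first claim. Next, $\partial_s(AA^T)=-2AY(s)A^T$, and first order perturbation theory gives
$$\partial_su_1=-\sum_{j>1}\frac{2\sigma_1\sigma_j}{\sigma_1^2-\sigma_j^2}\langle Y(s)w_1,w_j\rangle u_j .$$
The fraction equals $1/\sinh\log(\sigma_1/\sigma_j)$, so \eqref{eq:Y} gives the bound. The bound for $w$ follows in the same way from $\partial_t(A^TA)=2A^TY(t)A$.
\end{proof}

\subsection{The gap bounds the defect}

Let $L\in(0,\infty]$. A \emph{profile} for $g$ is a nondecreasing function $\psi\ge0$ such that $\gap(s,t)\ge\psi(t-s)$ for $0\le t-s\le L$. Put $E(r)=\infty$ if $\psi(r)=0$, and otherwise
$$E(r)=\int_r^L\frac{dx}{2\sinh\psi(x)}.\qquad\text{Set}\qquad\delta_\psi=\int_0^L\min\{1,E(r)\}\,dr .$$

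\begin{prop}\label{prop:defect}
If $r\le s\le t\le r+L$, then $\df(r,s,t)\le\delta_\psi$.
\end{prop}

\begin{proof}
Since $\df(r,s,s)=0$,
$$\df(r,s,t)=\int_s^t\big(\partial_jf(s,j)-\partial_jf(r,j)\big)\,dj .$$
By Lemma \ref{lem:motion} and \eqref{eq:Y} the integrand is at most $1$. If $\psi(j-s)>0$, it is also at most $\dist(u(s,j),u(r,j))\le E(j-s)$.
\end{proof}

\begin{lem}\label{lem:linear}
If $\psi(r)=\max\{0,ar-b\}$ with $0<a\le1$, then $\delta_\psi\le B/a$ for every $L$.
\end{lem}

\begin{proof}
For $ar>b$ we have $E(r)\le a^{-1}\artanh(e^{b-ar})$. The right side equals $1$ at $r_0=(b+\log\coth a)/a$. By convexity of $\artanh$ it is at most $e^{-a(r-r_0)}$ for $r\ge r_0$. Hence $\delta_\psi\le r_0+1/a$. Finally $\coth a\le e/a$.
\end{proof}

\subsection{Comparison with a reference solution}

A \emph{solution} is a family of vectors with $y_t=A(s,t)y_s$. Fix a nonzero solution $v$, and define
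$$\varphi(s,t)=f(s,t)-\log\frac{|v_t|}{|v_s|}\ge0,\qquad\eta(s,t)=\dist(u(s,t),v_t),$$
with $\eta(s,t)=1$ if $\gap(s,t)=0$. For any solution $y$, write $y_t=c(t)v_t+y_t^\perp$ with $y_t^\perp\perp v_t$, and put $\omega(t)=|y_t^\perp|/|v_t|$.

\begin{lem}\label{lem:solutions}
For paths and for sequences the following hold.
\begin{enumerate}
\item $\df(r,s,t)=\varphi(r,s)+\varphi(s,t)-\varphi(r,t)$.
\item $\eta(s,t)\le e^{\varphi(s,t)-\gap(s,t)}$.
\item $\omega(t)\le e^{2\varphi(s,t)-\gap(s,t)}\omega(s)$.
\item If $\omega(t)\le e^{-Q}$ for every solution with $|y_s|=|v_s|$, then $\gap(s,t)\ge Q$.
\end{enumerate}
For paths of speed at most $1$ we also have $\partial_t\varphi(s,t)\le\eta(s,t)$ and $|c'|\le\omega$ almost everywhere.
\end{lem}

\begin{proof}
Item (1) is immediate. The component of $y_t$ perpendicular to $u(s,t)$ has length at most $\sigma_2(s,t)|y_s|$, and $y=v$ gives (2). For (3), use $\omega=|y\wedge v|/|v|^2$ and $|y_t\wedge v_t|\le\sigma_1\sigma_2|y_s\wedge v_s|$. In (4), the operator $A(s,t)$ is within $e^{-Q}|v_t|/|v_s|\le e^{-Q}\sigma_1$ of an operator of rank one, so $\sigma_2\le e^{-Q}\sigma_1$.

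For paths, $\partial_t\log|v_t|=\langle Yv,v\rangle/|v|^2$ and $c'=2\langle Yy^\perp,v\rangle/|v|^2$. Now apply Lemma \ref{lem:motion} and \eqref{eq:Y}.
\end{proof}

\subsection{The defect bounds the distance to a diamond}

\begin{prop}\label{prop:diamond}
Let $0<\alpha<\zeta_0$ and $b,\delta\ge0$. Suppose that $\df(x_n,x_i,x_m)\le\delta$ and $d_\tau(x_n,x_m)\ge\alpha d(x_n,x_m)-b$ for all $n\le i\le m$. Then $(x_n)$ satisfies the $(\alpha,\tm,D)$-Morse condition with
$$D=\frac{b+C_0(\delta+\frac12)}{\zeta_0-\alpha}.$$
\end{prop}

\begin{proof}
Write $x,y,z$ for $x_n,x_i,x_m$. We may assume that $x=p$ and $z=e^Hp$ with $H\in\mfa^+$. Let $\bar y=e^Wp$, with $W\in\mfl\cap\mfp$, be the projection of $y$ to $P$. Then $y=e^We^Yp$, where $Y=\sum_{\beta\in\Lambda_\tau^+}(U_\beta-\vartheta U_\beta)$ with $U_\beta\in\mfg_\beta$, and $|Y|=d(y,P)$.

Step 1: Distance to $P$. By \eqref{eq:lowering}, $\langle Yv_\chi,v_\chi\rangle=0$ and $|Yv_\chi|^2\ge\nu|Y|^2/2$. Let $\xi,\xi'$ be independent random variables distributed by the spectral measure of $Y$ at $v_\chi$. They have mean $0$ and variance $|Yv_\chi|^2$. The functions $\exp$ and $\cosh\sqrt{\cdot}$ are convex, so Jensen's inequality gives $|e^{\pm Y}v_\chi|\ge1$ and
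$$|e^Yv_\chi|^2\,|e^{-Y}v_\chi|^2=\mathbb E\cosh(2\xi-2\xi')\ge\cosh(2\sqrt\nu\,|Y|).$$
Evaluating $(e^We^Y)^T$ and $e^{-Y}e^{-W}e^H$ at $v_\chi$, we find
\begin{equation}\label{eq:excess}
f(x,y)-\chi(W)\ge\log|e^Yv_\chi|,\qquad f(y,z)-\chi(H)+\chi(W)\ge\log|e^{-Y}v_\chi| .
\end{equation}
The left sides are nonnegative and add up to $\df(x,y,z)$, so each is at most $\delta$. Also $\cosh(2\sqrt\nu|Y|)\le e^{2\delta}$. Therefore $|Y|\le R:=(\delta+\frac12)/\sqrt\nu\le D$.

Step 2: Position in $P$. Since $Y$ is traceless, $\|e^{\pm Y}\|\le e^{\kappa R}$. So the top eigenvalue of $W$ is at most $\chi(W)+\delta_1$, where $\delta_1=\delta+\kappa R$. Conjugate $W$ into $\mfa$ by $K_\mfl$, and let $\beta\in\Lambda_\tau^+$. Both $\chi(W)$ and $\chi(W)-\beta(W)$ occur among the eigenvalues of $W$, and $d_\tau(x,\bar y)$ is the difference of the two largest. If $\chi(W)$ is the largest, then $\beta(W)\ge d_\tau(x,\bar y)$. Otherwise $d_\tau(x,\bar y)\le\delta_1$ and $\beta(W)\ge-\delta_1$. In both cases
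$$\beta(W)\ge d_\tau(x,\bar y)-2\delta_1\ge\alpha d(x,y)-b-2\delta-3\kappa R\ge\alpha|W|-D(\zeta_0-\alpha).$$
Consequently $\beta(W+DZ)\ge\alpha|W+DZ|$. This says that $\bar y\in V(x',\st(\tau),\alpha)$ for $x'=e^{-DZ}x$.

Now write $e^{-W}e^H\in e^{W'}K_\mfl$ with $W'\in\mfl\cap\mfp$. Then $z=e^We^{W'}p$ and $\chi(W')=\chi(H)-\chi(W)$. The same argument, using the second term of \eqref{eq:excess}, shows that $z'=e^{DZ}z$ lies in $V(\bar y,\st(\tau),\alpha)$. Equivalently, $\bar y\in V(z',\st(\hat\tau),\alpha)$. Finally $\beta(H+2DZ)\ge\alpha|H+2DZ|$, so $\diamondsuit_\alpha(x',z')$ is defined. It contains $\bar y$ and does not depend on $i$.
\end{proof}

\section{Quantified local-to-global principle}\label{sec:ltg}

\subsection{A criterion for an arbitrary profile}

\begin{thm}\label{thm:criterion}
Let $g$ be a path of speed at most $1$ with profile $\psi$ on $[0,L]$, where $L<\infty$, and let $\delta\ge\delta_\psi$. Suppose that
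$$\lambda:=\frac{\psi(L)-\delta-1-\log(L+2)}{L}>0,$$
and put $b_1=2\delta+2+\sup_{0\le r\le L}(\lambda r-\psi(r))$. Then for all $r\le s\le t$,
$$\gap(s,t)\ge\lambda(t-s)-b_1,\qquad\df(r,s,t)\le2b_1+2\log(2+1/\lambda).$$
\end{thm}

\begin{proof}
We may assume that the domain is $[0,T]$. If $T\le L$, the claims follow from the definition of $b_1$ and Proposition \ref{prop:defect}. So let $T>L$. Put $\varepsilon=1/(L+2)$, and take the reference solution with $v_0\in w(0,L)$.

Step 1: Propagation. We claim that
\begin{equation}\label{eq:phi}
\varphi(s,t)\le\delta+1\qquad\text{for }0\le t-s\le L .
\end{equation}
The function $t\mapsto\eta(t-L,t)$ is continuous on $[L,T]$ and vanishes at $L$. Let $t_1$ be maximal such that it is at most $\varepsilon$ on $[L,t_1]$. We first check that
\begin{equation}\label{eq:eta}
\eta(s,t)\le\varepsilon+E(t-s)\qquad\text{for }t\le t_1\text{ and }0\le t-s\le L .
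\end{equation}
We may assume $\psi(t-s)>0$. If $t\ge L$, move the first argument from $t-L$ to $s$ and use Lemma \ref{lem:motion}. If $t<L$, the same lemma gives $\dist(v_0,w(0,t))\le E(t)$. The angle from $v_t$ to $u(0,t)$ is at most the angle from $v_0$ to $w(0,t)$, so $\eta(0,t)\le E(t)$. Moving the first argument from $0$ to $s$ adds at most $E(t-s)-E(t)$. This proves \eqref{eq:eta}.

Integrating $\partial_t\varphi\le\min\{1,\varepsilon+E(t-s)\}$ now gives \eqref{eq:phi} for $t\le t_1$, because $L\varepsilon<1$. Hence
\begin{equation}\label{eq:window}
e^{\varphi(t-L,t)-\gap(t-L,t)}\le e^{\delta+1-\psi(L)}=\varepsilon e^{-\lambda L}\qquad\text{for }L\le t\le t_1 .
\end{equation}
By Lemma \ref{lem:solutions}(2), $\eta(t_1-L,t_1)<\varepsilon$. This forces $t_1=T$, and the claim follows.

Step 2: Contraction. Let $y$ be a solution, let $t\ge L$, and put $\bar\omega=\max_{[t-L,t]}\omega$. Consider the solution $z=y-c(t)v$. The vector $z_t$ is perpendicular to $v_t$ and has length $\omega(t)|v_t|$. Since $\eta(t-L,t)\le\varepsilon$, its component perpendicular to $u(t-L,t)$ has length at least $\sqrt{1-\varepsilon^2}\,|z_t|$. That component has length at most $\sigma_2(t-L,t)|z_{t-L}|$. Because $|c'|\le\omega$,
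$$\frac{|z_{t-L}|^2}{|v_{t-L}|^2}=\omega(t-L)^2+\big(c(t)-c(t-L)\big)^2\le(1+L^2)\bar\omega^2 .$$
Together with \eqref{eq:window} this yields
\begin{equation}\label{eq:max}
\omega(t)\le\theta e^{-\lambda L}\max_{[t-L,t]}\omega,\qquad\text{where }\theta=\Big(\frac{1+L^2}{(L+2)^2-1}\Big)^{1/2}<1 .
\end{equation}

Step 3: Global bounds. Fix $s$ and suppose $|y_s|=|v_s|$. By \eqref{eq:max}, the maximum of $e^{\lambda(t-s)}\omega(t)$ over $[s,T]$ is attained at some $t\le s+L$. For such $t$ it is at most $e^{b_1}$, by \eqref{eq:phi} and Lemma \ref{lem:solutions}(3). So $\omega(t)\le e^{b_1-\lambda(t-s)}$ for all $t\ge s$, and Lemma \ref{lem:solutions}(4) gives the bound on the gap. Furthermore
$$\frac{|y_t|}{|v_t|}\le|c(s)|+\int_s^t\omega+\omega(t)\le e^{b_1}(2+1/\lambda).$$
Thus $\varphi(s,t)\le b_1+\log(2+1/\lambda)$ for all $s\le t$, and Lemma \ref{lem:solutions}(1) bounds the defect.
\end{proof}

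\subsection{Linear profiles}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
Part (1) is Proposition \ref{prop:defect} combined with Lemma \ref{lem:linear}. For (2), apply Theorem \ref{thm:criterion} with $\psi(r)=\max\{0,ar-b\}$ and $\delta=B/a$. Let $L_0=(1+3a)B/a^2$. Since $B\ge2$, we have $L_0+2\le5B/a^2$. So at $L=L_0$,
$$\lambda L\ge3B-b-1-\log(5B)-2\log(1/a)\ge B+3-\log(5B)\ge2 .$$
The quantity $\lambda L$ increases with $L$ for $L\ge L_0$, so $\lambda>0$. As $\lambda\le a$, we have $b_1\le2B/a+2+b\le3B/a$.

For the defect, use the hypothesis only at scale $L_0$, where $2+1/\lambda\le3B/a^2$. Since $\log(3B)\le B$ and $B+\log(1/a)\le B/a$,
$$b_1+\log(2+1/\lambda)\le\frac{2B}a+\big(b+2+\log(1/a)\big)+\big(B+\log(1/a)\big)\le\frac{4B}a .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:morse-lemma}]
Choose $h_n\in G$ with $x_n=h_np$ and $h_{n+1}=h_ne^{Y_n}$, where $Y_n\in\mfp$. For $t\in[nM,(n+1)M]$ let $g(t)$ be the transpose of $h_n\exp((t/M-n)Y_n)$. This path has speed at most $1$. Rounding $s/M$ and $t/M$ to the nearest integers changes $\gap(s,t)$ by at most $M$. Therefore
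$$\gap(s,t)\ge\frac aM(t-s)-(b+2M)\qquad\text{for }0\le t-s\le M(L-1).$$
We apply Theorem \ref{thm:paths} with the parameters $a/M$, $b+2M$ and $M(L-1)$, for which $B=B_M$. Write $Q=MB_M/a\ge2$.

In Theorem \ref{thm:main}, part (2) gives $d_\tau(x_n,x_m)\ge a'(m-n)-3Q$ and bounds all defects by $8Q$. Since $d_\tau\le\kappa d$, the sequence is a quasigeodesic. Also $d_\tau(x_n,x_m)\ge\alpha d(x_n,x_m)-3Q$. Proposition \ref{prop:diamond} applies, and $3Q+C_0(8Q+\frac12)\le10C_0Q$.

In Theorem \ref{thm:morse-lemma} the gap hypothesis holds with $L=\infty$, so part (1) bounds all defects by $Q$. Apply Proposition \ref{prop:diamond}, and note that $b_0+C_0(Q+\frac12)\le2C_0Q$.
\end{proof}

\subsection{Local Morse quasigeodesics}

When a local bound on the defect is given, no bound on the step size is needed.

\begin{thm}\label{thm:avalanche}
Let $0<\alpha_{new}<\alpha_0$, let $b,\delta\ge0$, and put $k=\lceil c_1(c_2+\frac{b+2\delta+3}{\alpha_0-\alpha_{new}})\rceil$. Suppose that for $n\le i\le m\le n+2k$,
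$$\df(x_n,x_i,x_m)\le\delta,\qquad d_\tau(x_n,x_m)\ge\alpha_0d(x_n,x_m)-b,\qquad d(x_n,x_m)\ge\frac{m-n}{c_1}-c_2 .$$
Then for all $n\le i\le m$ we have $\df(x_n,x_i,x_m)\le4\delta+4$ and
$$d_\tau(x_n,x_m)\ge\alpha_{new}\max\Big\{d(x_n,x_m),\ \Big\lfloor\frac{m-n}k\Big\rfloor\Big(\frac k{c_1}-c_2\Big)\Big\}-(b+2\delta+2).$$
\end{thm}

\begin{proof}
Pass to matrices as in Section \ref{sec:background}. We may assume that $n=0$, $m\ge k$, and the indices run over $[0,m]$. Put $t_j=jk$. By the choice of $k$, each full block satisfies
\begin{equation}\label{eq:block}
\gap(t_j,t_{j+1})\ge\alpha_{new}d(x_{t_j},x_{t_{j+1}})+2\delta+3 .
\end{equation}
In particular $e^{-\gap(t_j,t_{j+1})}\le e^{-2\delta}/8$. Take the reference solution with $v_0\in w(0,k)$. We claim that
\begin{equation}\label{eq:phiblock}
\varphi(t_j,t)\le\delta+\log2\qquad\text{for }t_j\le t\le t_{j+1}.
\end{equation}
For $j=0$ we have $\varphi(0,k)=0$, so $\varphi(0,t)\le\df(0,t,k)\le\delta$. Suppose the claim holds for $j-1$. Then $\eta(t_{j-1},t_j)\le e^{-\delta}/4$ by Lemma \ref{lem:solutions}(2). Let $u$ be a unit vector in $u(t_{j-1},t_j)$. Splitting $A(t_{j-1},t_j)$ into its top rank one part and a remainder gives
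$$e^{-\delta}\le\frac{\sigma_1(t_{j-1},t)}{\sigma_1(t_{j-1},t_j)\sigma_1(t_j,t)}\le\frac{|A(t_j,t)u|}{\sigma_1(t_j,t)}+\frac{e^{-2\delta}}8\le e^{-\varphi(t_j,t)}+\frac{e^{-\delta}}4+\frac{e^{-2\delta}}8 .$$
This proves \eqref{eq:phiblock}.

By Lemma \ref{lem:solutions}(3), $\omega(t)\le4e^{2\delta-\gap(t_j,t)}\omega(t_j)$ on the $j$th block. Multiply these inequalities and apply Lemma \ref{lem:solutions}(4). It follows that $\gap(0,m)$ is at least the sum of $\gap-2\delta-\log4$ over the blocks, including the last, partial one. By \eqref{eq:block} and the hypothesis, this sum is at least $\alpha_{new}$ times the sum of the distances across the blocks, minus $b+2\delta+2$. The bound on $d_\tau$ follows.

We also have $\omega(t_{j+1})\le\omega(t_j)/2$. Applying \eqref{eq:phiblock} to the solution $y-c(t_j)v$ gives $|y_t-c(t_j)v_t|\le2e^\delta\omega(t_j)|v_t|$ on the $j$th block. Summing the geometric series, $\varphi(t_j,t)\le\log(1+4e^\delta)\le\delta+\log5$ for all $t\ge t_j$. If $s\le t$ lie in one block, then $\varphi(s,t)\le2\delta+\log2$ by \eqref{eq:phiblock} and Lemma \ref{lem:solutions}(1). Since $\varphi$ is subadditive, $\varphi(s,t)\le3\delta+\log10$ for all $s\le t$. Thus $\df(0,i,m)\le\varphi(0,i)+\varphi(i,m)\le4\delta+\log50$.
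\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morse-ltg}]
By Lemma \ref{lem:dictionary}(3), Theorem \ref{thm:avalanche} applies with $\delta=3\kappa D$ and $b=4\kappa D$, and then $L=2k$. Its conclusion, together with $d_\tau\le\kappa d$, gives a linear lower bound for $d(x_n,x_m)$. The upper bound follows from the triangle inequality. Since $\alpha_{new}<\alpha_0\le\zeta_0$, Proposition \ref{prop:diamond} applies, and
$$10\kappa D+2+C_0(12\kappa D+\tfrac92)\le C_0(17\kappa D+6).\qedhere$$
\end{proof}

\begin{rem}
Suppose that the hypotheses of Theorem \ref{thm:morse-lemma} hold only locally. Its proof bounds the local defects by $MB_M/a$. So Theorem \ref{thm:avalanche}, with $\delta=MB_M/a$ and $b_0$ in place of $b$, gives an explicit scale for every $\alpha_{new}<\alpha_0$ with no Morse hypothesis.
\end{rem}

\begin{rem}\label{rem:wall}
Suppose that $\X$ has rank at least $2$ and $\alpha_0\le\zeta_0/2$. Choose a unit vector $H\in\mfa^+$ annihilated by a root in $\Lambda_\tau^+$, and let $x_n=e^{nH/c_1}p$. Then $d_\tau(x_n,x_m)=0$, so the sequence is not Morse. But $H'=H+(2\alpha_0/\zeta_0)Z$ satisfies $\beta(H')\ge\alpha_0|H'|$ for $\beta\in\Lambda_\tau^+$. Comparing with segments in the direction $H'$, the sequence is $L$-locally $(\alpha_0,\tm,D)$-Morse for $L\le c_1D\zeta_0/(2\alpha_0)$. Also, a constant sequence satisfies the local hypotheses for $L\le c_1c_2$. So for $\alpha_{new}=\alpha_0/2$ and $\kappa D\ge1$, the scale in Theorem \ref{thm:morse-ltg} is optimal up to a factor depending only on $\kappa/\zeta_0$.
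\end{rem}

\section{Optimality of the scale}\label{sec:optimal}

\subsection{Triangular paths}

Let $g$ be the fundamental matrix of the system
$$y_0'=\varepsilon k^{-1/2}(y_1+\dots+y_k),\qquad y_i'=\beta_i(t)y_i\quad(1\le i\le k),$$
with piecewise constant $\beta_i$. Its speed is at most $\varepsilon$ plus the diameter of $\{0,\beta_1(t),\dots,\beta_k(t)\}$. Put
$$N_i(s,t)=\exp\int_s^t\beta_i,\qquad z_i(s,t)=\varepsilon k^{-1/2}\int_s^tN_i(s,j)\,dj .$$
The first row of $A(s,t)$ is $(1,z_1,\dots,z_k)$, and the other rows are diagonal with entries $N_i$. Hence
\begin{equation}\label{eq:triangular}
\gap(s,t)\ge\log\max_iz_i(s,t)-\log\max_iN_i(s,t).
\end{equation}
Suppose that all $N_i(0,t)$ are bounded above and that one of them is bounded away from $0$. Then $\sigma_1(0,t)=O(t)$, and the invariant coordinate planes show that $\sigma_1\sigma_2$ is bounded away from $0$. So $\gap(0,t)=O(\log t)$. This applies to both of the next examples.

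\begin{exmp}[The leading constant]\label{ex:many}
Let $a\le1/3$ and $b\ge1$, and suppose that $b^-:=b-2-\log(\sqrt b/a^2)\ge1$. Put
$$\ell=b^-/a,\qquad L=(1-a)\ell/a,\qquad k=\lceil L\rceil\le b/a^2,\qquad\varepsilon=a .$$
Let $\beta_i=1-2a$ on $[iL/k,iL/k+\ell]+L\mathbb Z$, and $\beta_i=-a$ elsewhere. Each $\beta_i$ has mean zero, and the speed is at most $1$.

Let $\ell\le r=t-s\le L$. For some $i$, an interval of growth begins in $(s-1,s]$, and so $z_i\ge ak^{-1/2}e^{(1-2a)(\ell-2)}$. For every $i$ we have $\log N_i\le(1-a)\ell-ar$. By \eqref{eq:triangular},
$$\gap(s,t)\ge ar-a\ell-2-\log(\sqrt k/a)\ge ar-b .$$
For $r\le\ell$ this inequality is trivial. Thus $L^*(a,b)\ge(1-a)b^-/a^2$.

We also have $N_i\le e^{(1-2a)\ell}$ on windows of length at most $L$. Therefore $f(s,t)=(1-2a)\ell+O(\log(b/a))$ for $\ell\le t-s\le L$. Restricting the path to $[0,2\ell]\subset[0,L]$ gives
$$\delta^*(a,b)\ge\df(0,\ell,2\ell)=(1-2a)b^-/a+O(\log(b/a)).$$
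\end{exmp}

\begin{exmp}[Dimension four]\label{ex:four}
Let $a\le1/4$ and $b\ge3$, and put $\ell=(b-2)/(2a)$. Let $S$ be a triangle wave with slopes $\pm1$ and period $2\ell$. Take $k=3$, $\varepsilon=1/2$, and
$$\beta_1=-a+S'/4,\qquad\beta_2=-a-S'/4,\qquad\beta_3=0 .$$
The speed is at most $1$. Let $m(s)=\frac14\max_j|S(j)-S(s)|$, so that $m(s)\ge\ell/8$. Let $r=t-s\ge2\ell$. For some $i\in\{1,2\}$ we have $\log N_i(s,j)\ge m(s)-\frac14-2a\ell$ on a unit subinterval of $[s,s+2\ell]$. So $\log z_i\ge m(s)-2a\ell-2=m(s)-b$. On the other hand $\log N_i(s,t)\le\max\{0,m(s)-ar\}$ for every $i$. Hence
$$\gap(s,t)\ge\min\{m(s),ar\}-b .$$
For $r\le2\ell$ we have $ar-b<0$. So \eqref{eq:hyp} holds with $L=\ell/(8a)=(b-2)/(16a^2)$.
\end{exmp}

\subsection{The logarithmic term}

\begin{prop}\label{prop:log}
For large $n$, let $a_n=\log n/(125n)$. There is a path of speed at most $1$ in $\GL(2n+3,\R)$ which satisfies \eqref{eq:hyp} with $a=a_n$, $b=1$ and $L=n/(7a_n)$, has bounded gap, and has $\df(0,10n,20n)\ge n/7$.
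\end{prop}

\begin{proof}
Implied constants in this proof are universal. Let $\mathcal H$ be the Hilbert space of power series in $z$ with real square-summable coefficients; its norm is the $L^2$ norm on the unit circle. Put
$$q(r)=e^{-r/n},\qquad m(r)=n(1-q(r)),\qquad h(r)=m(r)-r/2,\qquad\Phi_m(z)=e^{m(z-1)} .$$
The function $h$ is concave, $h'=q-\frac12$, and $\max h=n(1-\log2)/2$, which is about $0.153n$. Define
$$U_rF(z)=e^{h(r)}\Phi_{m(r)}(z)F(q(r)z),\qquad W_r=\int_0^rU_j1\,dj .$$
The $U_r$ form a semigroup with generator $F\mapsto(z-\frac12)F-zF'/n$, and $\|U_r\|\le e^{h(r)}$. The maps
$$(\xi_1,\xi_2,F)\mapsto(\xi_1,\xi_2,U_rF+\xi_1W_r)$$
form a semigroup on $\R^2\oplus\mathcal H$ which preserves $z^{2n+1}\mathcal H$. Let $g(r)$ be the induced semigroup on the quotient, so that $F$ is truncated to degree $2n$. Its generator is a diagonal matrix with entries in $[-\frac52,0]$ plus a shift of norm $1$. So $g$ has speed at most $5$. We write $\sigma_i(r)$ and $\gap(r)$ for the values on a window of length $r$.

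Truncation does not increase singular values. The coefficients of $\Phi_m$ are nonnegative with sum $1$, and for $m\le n$ they at least halve at each step beyond degree $2n$. So truncation preserves at least half the norm of $U_r1$ and of $W_r$. Therefore
$$\sigma_1(r)\ge\tfrac12S_r,\qquad\text{where }S_r=\max\{\|U_r1\|,\|W_r\|\}.$$
By Markov's inequality, at least half of the coefficient sum of $W_r$ lies in degrees at most $2n$. Hence
\begin{equation}\label{eq:W}
\log\|W_r\|=\max_{[0,r]}h+O(\log n)\qquad\text{for }r\ge1 .
\end{equation}

Step 1: Long windows. For $r\ge2n$ we have $\|U_r\|\le1$, so $\sigma_2(r)=1$. By \eqref{eq:W}, $\gap(r)=\log\sigma_1(r)=\max h+O(\log n)$. Thus the gap is bounded, $\gap(r)\ge n/7$ for $r\ge 2n$, and $\df(0,2n,4n)\ge n/7$.

Step 2: Intermediate windows. Let $n^{9/10}\le r\le2n$, and write $q=q(r)$ and $m=m(r)$. Then $1-q\gtrsim n^{-1/10}$ and $m\gtrsim n^{9/10}$. We claim that the map $(\xi,F)\mapsto U_rF+\xi W_r$ is within $O(n^{-1/10}S_r)$ of a map of rank one.

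From $|\Phi_\mu(e^{i\theta})|=e^{-\mu(1-\cos\theta)}$ we get $\|\Phi_\mu\|\asymp(1+\mu)^{-1/4}$ and $\|(z-1)\Phi_\mu\|\lesssim(1+\mu)^{-3/4}$. We have $\partial_\mu\Phi_\mu=(z-1)\Phi_\mu$, and $1+m\le(1+m(j))(1+r-j)$ for $j\le r$. Therefore
\begin{equation}\label{eq:Phi}
\|\Phi_{m(j)}-\Phi_m\|\lesssim(1+r-j)^2m^{-3/4}\qquad\text{for }0\le j\le r .
\end{equation}

Suppose first that $h'(r)\ge n^{-1/10}$. Then $h(j)\le h(r)-n^{-1/10}(r-j)$. By \eqref{eq:Phi}, $W_r$ is within $O(e^{h(r)}m^{-3/4}n^{3/10})$ of the line $\R\Phi_m$. On the unit circle, the Cauchy--Schwarz inequality gives
$$|F(qz)-F(q)|\le|z-1|\,(1-q)^{-3/2}\|F\| .$$
So for $\|F\|\le1$, $U_rF$ is within $O(e^{h(r)}m^{-3/4}n^{3/20})$ of the same line. Since $S_r\gtrsim e^{h(r)}m^{-1/4}$ and $n^{3/10}m^{-1/2}\lesssim n^{-1/10}$, the claim holds in this case.

Suppose now that $h'(r)<n^{-1/10}$. Then $q\le0.6$ and $m\asymp n$. So $|F(qz)|\lesssim\|F\|$ on the circle, and $\|U_r\|\lesssim e^{h(r)}n^{-1/4}$. On $J=[r-n^{1/10},r]$ we have $h\ge h(r)-2$. By positivity of the coefficients and \eqref{eq:Phi},
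$$\|W_r\|\ge e^{h(r)-2}\Big\|\int_J\Phi_{m(j)}\,dj\Big\|\gtrsim n^{1/10}e^{h(r)}n^{-1/4}\gtrsim n^{1/10}\|U_r\| .$$
So the rank one map $\xi W_r$ proves the claim.

It follows that $\sigma_2(r)\le1+O(n^{-1/10}S_r)$. By \eqref{eq:W}, $S_r\ge n$. Hence $\gap(r)\ge\frac1{10}\log n-O(1)$.

Step 3: Conclusion. Let $a=\log n/(25n)$. We check that $\gap(r)\ge ar-1$ for $r\le n/(7a)$. For $r\le n^{9/10}$ we have $ar\le1$. For $n^{9/10}\le r\le2n$ we have $ar\le0.08\log n$, and Step 2 applies. For $r\ge2n$, Step 1 applies. Slowing the path down by a factor of $5$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
The upper bounds are contained in Theorem \ref{thm:paths}. Part (3) is Example \ref{ex:four}. Part (2) follows from Example \ref{ex:many}, since both $B/b$ and $b^-/b$ tend to $1$.

For (1), a constant path gives $L^*\ge b/a$. The path $\mathrm{diag}(e^{|t|/2},e^{-|t|/2})$, for $|t|\le b/(2a)$, gives $\delta^*\ge b/(2a)$. These bounds suffice when $a$ is bounded away from $0$. For small $a$, apply Proposition \ref{prop:log} with the largest $n$ such that $a_n\ge a$. Then $a_n\asymp a$ and $n\asymp a^{-1}\log(1/a)$. As $20n\le n/(7a_n)$, we obtain $L^*\gtrsim a^{-2}\log(1/a)$ and $\delta^*\gtrsim a^{-1}\log(1/a)$. Combining these with $\delta^*\ge b/(2a)$, and with (3) when $b\ge3$, proves (1).
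\end{proof}

\section{Applications of the local-to-global principle}\label{sec:applications}

\subsection{The exact threshold for linear growth}

\begin{cor}\label{cor:threshold}
For all $c>0$ and $r_0\ge1$ there are $\lambda>0$ and $b_1$, independent of the dimension, with the following property. If a path of speed at most $1$ satisfies
$$\gap(s,t)\ge2\log(t-s)+c\qquad\text{for }t-s\ge r_0,$$
then $\gap(s,t)\ge\lambda(t-s)-b_1$ for all $s\le t$. The statement is false for $c=0$.
\end{cor}

\begin{proof}
Let $\psi(r)=2\log r+c$ for $r\ge r_0$, and $\psi(r)=0$ otherwise. After increasing $r_0$, we have $1/(2\sinh\psi(r))\le e^{-c/2}r^{-2}$ for $r\ge r_0$. Then $E(r)\le e^{-c/2}/r$ for $r\ge r_0$, and $\delta_\psi\le r_0+e^{-c/2}\log L$. So
$$\psi(L)-\delta_\psi-1-\log(L+2)\ge(1-e^{-c/2})\log L-O(1),$$
and Theorem \ref{thm:criterion} applies for large $L$.

The horocycle $g(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ has speed $1$ and $\gap(s,t)=2\operatorname{arsinh}\frac{t-s}2\ge2\log(t-s)$. Its gap does not grow linearly.
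\end{proof}

\subsection{Anosov representations}

Let $\Gamma$ have a finite symmetric generating set, and let $\rho\colon\Gamma\to G$ be a representation. Choose $M>0$ such that $\kappa\,d(p,\rho(s)p)\le M$ for each generator $s$. We use the following known result \cite{KLP18,BPS19,GGKW17}: $\Gamma$ is word hyperbolic and $\rho$ is $\tm$-Anosov if and only if there are $a>0$ and $b\ge0$ such that
\begin{equation}\label{eq:uru}
d_\tau(p,\rho(\gamma)p)\ge a|\gamma|-b
\end{equation}
for all $\gamma\in\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm:anosov}]
Necessity is clear from \eqref{eq:uru}. For sufficiency we need only
$$\liminf_{|\gamma|\to\infty}\Big(d_\tau(p,\rho(\gamma)p)-2\log(M|\gamma|)\Big)>M .$$
Interpolate the orbit of a geodesic in $\Gamma$ as in the proof of Theorem \ref{thm:main}. Rounding changes the gap by at most $M$ and the elapsed time by at most $M$. So the resulting path satisfies the hypothesis of Corollary \ref{cor:threshold}, with $c>0$ and $r_0$ independent of the geodesic. The corollary then gives \eqref{eq:uru}.
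\end{proof}

Finally, we obtain a finite test which uses only singular values.

\begin{cor}
Let $0<a\le M$ and $b\ge0$. If \eqref{eq:uru} holds for all $\gamma$ with $|\gamma|\le1+(M+3a)B_M/a^2$, then $\Gamma$ is word hyperbolic and $\rho$ is $\tm$-Anosov. Every $\tm$-Anosov representation passes this test for some $a$ and $b$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to the orbits of geodesics in $\Gamma$, and use the characterization \eqref{eq:uru}.
\end{proof}

\end{document}
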